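\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\Z}{\mathbb Z_2}

\title{Laver tables in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n$ be the $n$th Laver table, the cyclic left distributive algebra with
$2^n$ elements. We show that products in $A_n$ can be computed in time
$2^{O(\log^3 n)}$, and that only $2^{O(\log^4 n)}$ rows double their period from
$A_n$ to $A_{n+1}$.

We also prove Jech's Twin Hypothesis, in a stronger form that applies to every
power of $2$. No large cardinal is used.
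\end{abstract}

\maketitle

\section{Introduction}

Let $j:V_\lambda\to V_\lambda$ be a nontrivial elementary embedding, and let
$\mathcal A$ be the algebra that it generates under application. By \cite{L}, the
critical points of the members of $\mathcal A$ form a sequence
$\gamma_0<\gamma_1<\cdots$, and cutting the embeddings off at $\gamma_n$ turns
$\mathcal A$ into a finite algebra $A_n$, the $n$th \emph{Laver table}. This
algebra can be defined without $j$: it is the set $\{0,1,\dots,2^n-1\}$ with the
only operation that satisfies $a*1=a+1 \bmod 2^n$ and
\begin{equation*}
a*(b*c)=(a*b)*(a*c). \tag{LD}
\end{equation*}
The row $a*1,a*2,\dots$ of $a$ in $A_n$ is periodic, and its period is denoted by
$p_n(a)$. The integer $a$ stands for the embedding $j_a$, where $j_0$ is the
identity and $j_{a+1}=j_a(j)$.

\begin{definition}
The \emph{range} of $a$ is the set
$R(a)=\{n: p_{n+1}(a)=2p_n(a)\}$. We let
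\[
D_n=\{a : 0\le a<2^n \text{ and } n\in R(a)\}.
\]
\end{definition}

Thus $n\in R(a)$ says that $\gamma_n$ is in the range of $j_a$.

In \cite{J}, Jech studied the ordinals defined by the embeddings in $\mathcal A$,
and reduced their description to conjectures about the $A_n$. He tested these by
computer, and remarked that the amount of calculation grows exponentially with $n$.
The program he used, due to Dougherty, multiplies in $A_n$ for $n\le48$. The
elements of $A_n$ have only $n$ binary digits, but as far as we know no method of
multiplying them in time $2^{o(n)}$ has been given. There were reasons for
pessimism. The function that lists the changes of the period $p_n(1)$ is not
primitive recursive (Dougherty \cite{D1}), it cannot be proved total in Peano
arithmetic (Qi \cite{Q}), and in view of such growth no closed formula for the
product is expected (Van Name \cite{V}). Our main result is the following.

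\begin{theorem}\label{main}
There is a deterministic algorithm that, given $n$ and $a,b\in A_n$, computes
$a*b$ in time $2^{O(\log^3 n)}$. In fact it builds in this time a table,
depending only on $n$, with which every product, period and threshold in $A_n$ is
found in $n^{O(1)}$ steps and table lookups.
\end{theorem}

The \emph{Twin Hypothesis} \cite[5.7]{J} is the conjecture that whenever $n$ is
odd, $a<2^{n-1}$ and $n\in R(a)$, we have $n-1\in R(a)$. Jech verified it for
$n\le31$. It is the case $L=2$ of the next theorem.

\begin{theorem}\label{twin}
Let $L$ be a power of $2$, let $d$ be a positive multiple of $L$, and let
$0\le a<2^d$. If $R(a)$ meets the interval $[d,d+L)$, then $d\in R(a)$.
\end{theorem}

One consequence is that the period of the first row can change only when $n$ is a
power of $2$ (Corollary \ref{first}). The two theorems rest on the same
factorization, which also lets us count the embeddings that have $\gamma_n$ in
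their range. The ordinals listed in the appendix of \cite{J} are named by such
embeddings.

\begin{theorem}\label{count}
There are constants $c,C>0$ such that for all large $n$,
\[
2^{c\log^2n}\le |D_n|\le 2^{C\log^4 n}.
\]
\end{theorem}

The upper bound is the new part. Examples of the kind that give the lower bound
occur in Biane's work \cite{B} on maximal elements and binary partitions.

The proofs turn the fast growth of the embeddings to our advantage. Cut the binary
expansion of $a$ into a high part $H$ and a low part $t$. We show that $a$ agrees
with the composition $H\circ t$ up to a level that is determined by the growth of
$H$ (Theorem \ref{split}). Irregular digits make $H$ grow exponentially (Section
5). So in $A_n$ every element is a short composition of elements whose digits are
very regular, and there are few of those.

Some of the ingredients are known. Part (c) of Theorem \ref{split} follows from
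Dr\'apal's theorem \cite{Dr} on the homomorphisms $x\mapsto 2^dx$. Statements of
the type of its parts (a) and (b), with a level that depends only on the place of
the cut, go back to Dr\'apal and to Dougherty \cite{D2}. The doubling argument in
Lemma \ref{growth} is Dougherty's \cite{D1}; see also \cite{Q}. We prove
everything that we use, except for the basic facts (2.1)--(2.3).

\section{Periods and binary digits}

We take the following from \cite[Section 3]{DJ}. Let $a\circ b=a*(b+1)-1$ in
$A_n$; this operation corresponds to the composition of embeddings. It is
associative and has $0$ as its unit. We have $0*a=a$, $a*0=0$, and
\begin{equation}\label{laws}
\begin{gathered}
(a\circ b)*c=a*(b*c),\qquad a*(b\circ c)=(a*b)\circ(a*c),\\
a\circ b=(a*b)\circ a .
\end{gathered}
\end{equation}
The period $p=p_n(a)$ is a power of $2$, and
\begin{equation}\label{row}
a=a\circ0<a\circ1<\dots<a\circ(p-1)=2^n-1,\qquad a\circ(c+p)=a\circ c .
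\end{equation}
So $a*c=0$ if $p$ divides $c$, and $a*c>a$ otherwise. Both operations commute with
reduction from $A_{n+1}$ to $A_n$, and for $a<2^n$,
\begin{equation}\label{per}
p_n(0)=2^n,\qquad p_{n+1}(a)\in\{p_n(a),2p_n(a)\},\qquad p_{n+1}(a+2^n)=p_n(a).
\end{equation}
The \emph{threshold} of $a<2^{n-1}$ in $A_n$ is the least $c$ with
$a*c\ge 2^{n-1}$.

Unless an algebra $A_n$ is named, we compute in the inverse limit of the $A_n$.
Its elements are the $2$-adic integers $a\in\Z$, and it satisfies (LD) and
\eqref{laws}. We write $a[i]$ for the coefficient of $2^i$ in $a$, and $v(a)$ for
the least $i$ with $a[i]=1$, where $v(0)=\infty$. (In \cite{J,DJ}, $v(a)$ is called
the signature; it is the index of the critical point.) We let
\[
\fl ad=a-(a\bmod 2^d),\qquad \sigma_d=2^d-1 .
\]

\begin{definition}
For $a\in\Z$ and $k\ge0$, let $a\at k=v(a*2^k)$. Let $a\at\infty=\infty$.
\end{definition}

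In terms of embeddings, $a\at k=n$ means that $a$ sends $\gamma_k$ to $\gamma_n$.
We allow the value $\infty$ throughout, and this is why no large cardinal is
needed.

\begin{lemma}\label{action}
\begin{enumerate}
\item[(a)] $a\at k\ge n$ if and only if $p_n(a)\le2^k$. In particular,
$\min(a\at k,n)$ depends only on $k$ and $a \bmod 2^n$.
\item[(b)] The finite terms of $a\at0,a\at1,\dots$ list $R(a)$ in increasing
order. Hence $a\at{k+i}\ge a\at k+i$.
\item[(c)] If $a[n]=1$ then $n\notin R(a)$. If $k<v(a)$ then $a\at k=k$, and if
$v(a)\le k<\infty$ then $a\at k>k$.
\item[(d)] $v(a*b)=a\at{v(b)}$, \ $(a\circ b)\at k=a\at{b\at k}$, \ and \
$(a*b)\at{a\at k}=a\at{b\at k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $a*b\equiv0\pmod{2^n}$ if and only if $p_n(a)$ divides $b$. This gives (a)
and the first equality in (d). The other two follow from \eqref{laws} and (LD).
Parts (b) and (c) follow from (a) and \eqref{per}.
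\end{proof}

We shall use Lemma \ref{action} without further mention.

\begin{lemma}\label{add}
Let $2^d$ divide $H$, and assume that $(H+t)\at d\ge n$ whenever $0<t<2^d$. Then
for $0\le t<2^d$,
\[
H\circ t\equiv H+t\quad\text{and}\quad H*(t+1)\equiv H+t+1\pmod{2^n}.
\]
\end{lemma}

\begin{proof}
The two congruences are equivalent, and they hold for $t=0$. If $t>0$, then
$p_n(H+t)$ divides $H$. So by induction we have in $A_n$
\[
H*(t+1)=(H*t)*(H*1)=(H+t)*(H+1)=(H+t)*1. \qedhere
\]
\end{proof}

\begin{lemma}\label{digits}
\begin{enumerate}
\item[(a)] If $2^k$ divides $a$, then $a\at k$ is the least $z\ge k$ with $a[z]=0$
(and is $\infty$ if there is none).
\item[(b)] If $a\at k=n<\infty$, then $(a\circ c)[n]=c[k]$.
\item[(c)] If $m<m'<\infty$ and all digits of $c$ in $[m,m')$ are $1$, then all
digits of $a\circ c$ in $[a\at m,a\at{m'})$ are $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
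(a) If there is no such $z$, then $R(a)\subseteq[0,k)$ and $a\at k=\infty$.
Otherwise, for $0<t<2^k$ the number $a+t$ has at most $k$ zeros in $[0,z]$, and so
$p_{z+1}(a+t)\le2^k$ by \eqref{per}. By Lemma \ref{add},
$a*2^k\equiv a+2^k\equiv2^z\pmod{2^{z+1}}$.

(b) In $A_{n+1}$ the period of $a$ is $2^{k+1}$, and $a\circ(2^k-1)=2^n-1$. Now
use \eqref{row}.

(c) Write $x\subseteq y$ if $x[i]\le y[i]$ for all $i$. If $x\subseteq y$ then
$x\bmod p\le y\bmod p$ for every power $p$ of $2$. Applying \eqref{row} to the top
digit in each $A_n$, we get $a\circ x\subseteq a\circ y$. In particular
$a\subseteq a\circ y$ for all $a$ and $y$. Now let $w=2^{m'}-2^m$ and $b=a*w$.
Then
\[
b\subseteq b\circ a=a\circ w\subseteq a\circ c .
\]
As $w\at m=m'$, we have $v(b)=a\at m$ and $b\at{v(b)}=a\at{m'}$. Apply (a) to $b$.
\end{proof}

\section{Splitting a binary expansion}

We first show that when $a$ is composed with something on the right, its high
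digits are composed with something on the left. Write $a\to_k b$ if
\[
\fl bk=e\circ\fl ak\quad\text{for some $e$ divisible by $2^k$.}
\]
This relation is reflexive and transitive, because the multiples of $2^k$ are
closed under $\circ$.

\begin{lemma}\label{trunc}
For all $a,c$ and $k$ we have $a\to_k a\circ c$. If $v(a*c)<k$, then also
$a\to_k a*c$.
\end{lemma}

\begin{proof}
We use the following remark: if $2^k$ does not divide $x*y$, then
\begin{equation}\label{nocarry}
\fl{x*y}k=\fl{x\circ(y-1)}k ,
\end{equation}
because $x*y=x\circ(y-1)+1$. So the second statement follows from the first.

By compactness of $\Z$ it is enough to prove the first statement in each $A_n$ with
$n>k$. We use downward induction on $a$. Let $Q=\{x\in A_n:a\to_kx\}$. The
induction hypothesis and transitivity give
\begin{equation}\label{ih}
\text{if $b\in Q$ and $b>a$, then $b\circ y\in Q$ for every $y$.}
\end{equation}
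We show that $a\circ c\in Q$ by induction on $c$. The case $c=0$ is clear. Let
$c>0$ and $b=a*c$, so that $a\circ c=b\circ a$. If $b=0$ this is $a$. So assume
$b>a$. If $2^k$ does not divide $b$, then $b\in Q$ by \eqref{nocarry}, and
\eqref{ih} applies.

Suppose that $2^k$ divides $b$. We show by induction on $t$ that $b\circ t\in Q$
for $\fl ak\le t\le a$. For $t=\fl ak$, take $e=b$. For larger $t$ we have
$b*t\equiv t\not\equiv0\pmod{2^k}$. So $b*t\in Q$ by \eqref{nocarry}, and
$b*t>b>a$. By \eqref{ih}, $b\circ t=(b*t)\circ b\in Q$. The case $t=a$ completes
the proof.
\end{proof}

\begin{definition}
For an integer $d>0$, let $\ell(d)$ be the largest power of $2$ dividing $d$, and
let
\[
d^-=d-\ell(d),\qquad d^+=d+\ell(d),\qquad I_d=[d,d^+).
\]
We call $I_d$ a \emph{block}. We also let $\infty^+=\infty$.
\end{definition}

\begin{theorem}\label{split}
Let $d>0$, $a\in\Z$, $H=\fl ad$ and $t=a\bmod2^d$.
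\begin{enumerate}
\item[(a)] If $t\ne0$, then $a\at d\ge H\at{d^+-1}+1$. In particular
$a\at d\ge d^+$.
\item[(b)] $a\equiv H\circ t\pmod{2^{n+1}}$ for every finite $n\le H\at{d^+-1}$.
\item[(c)] $\sigma_d\at i=d+i$ for $0\le i\le\ell(d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $d$. For $s>0$ let $c_s=\sigma_{s^-}*\sigma_{\ell(s)}$. Note
that $2\ell(s)$ divides $s^-$, and that $\sigma_0=0$ acts as the identity. Hence,
once (c) is known for all numbers up to $s$, we have
\begin{equation}\label{cs}
v(c_s)=s^-,\qquad c_s\at{s^-}=s,\qquad c_s\at s=s^+ .
\end{equation}
So we may use \eqref{cs} for $s<d$. We claim:
\begin{equation}\label{claim}
\text{if $v(a)<d$, there is $b$ with $a\to_db$, \ $b\at d\le a\at d$ \ and \
$b\at{d^-}\ge d$.}
\end{equation}

If $a\at{d^-}\ge d$, take $b=a$. Otherwise, as $a\at{d-1}\ge d$, there is a power
$L<\ell(d)$ of $2$ with $a\at{d-2L}<d\le a\at{d-L}$. The element $b=a*c_{d-L}$ has
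$v(b)=a\at{d-2L}$, and it sends $a\at{d-2L}$ to $a\at{d-L}$, and $a\at{d-L}$ to
$a\at d$. Together with Lemma \ref{trunc} this gives
\begin{equation}\label{cond}
a\to_db,\qquad b\at d\le a\at d,\qquad v(b)<d\le b\at{v(b)} .
\end{equation}
Among all $b$ that satisfy \eqref{cond}, choose one with $s=v(b)$ least. Suppose
that $s>d^-$. Then $s^+\le d$, and $b'=b*c_s$ satisfies
\[
v(b')=s^-,\qquad b'\at{s^-}=b\at s\ge d,\qquad
b'\at d\le b'\at{b\at s}=b\at{s^+}\le b\at d .
\]
Also $b\to_db'$ by Lemma \ref{trunc}. This contradicts the choice of $b$. Hence
$s\le d^-$, and \eqref{claim} follows.

Next we prove by induction on $n$ that for all $a$,
\begin{equation}\label{pn}
\text{if $v(a)<d$ and $\fl ad\at{d^+-1}\ge n-1$, then $a\at d\ge n$.}
\end{equation}
This is trivial for $n=0$. Assume it for $n$, and let $v(a)<d$ and
$\fl ad\at{d^+-1}\ge n$. Take $b$ as in \eqref{claim}, and let $G=\fl bd$ and
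$u=b\bmod 2^d$. Since $a\to_db$, we have $G\at{d^+-1}\ge n$. So \eqref{pn} applies
to every $G+u'$ with $0<u'<2^d$, and Lemma \ref{add} gives
$b\equiv G\circ u\pmod{2^n}$. As $u\equiv b\pmod{2^d}$, we have $u\at{d^-}\ge d$,
and therefore $u\at{d-1}\ge d^+-1$. It follows that $(G\circ u)\at{d-1}\ge n$, so
$b\at{d-1}\ge n$, and $a\at d\ge b\at d\ge n+1$.

This proves (a), and (b) follows by Lemma \ref{add}.

To prove (c), let $0<x<2^{\ell(d)}$ and $G=2^dx$. Then $v(G)<d^+$, so
$G\at{d^+-1}\ge d^+$. By (b), applied to $G+\sigma_d$, we have
$G*2^d\equiv G+2^d\pmod{2^{d^++1}}$. Since $\sigma_d*1=2^d$ and
$\sigma_d*(x+1)=(\sigma_d*x)*2^d$, induction on $x$ shows that
$\sigma_d*x\equiv2^dx\pmod{2^{d^++1}}$ for $1\le x\le2^{\ell(d)}$. Take $x=2^i$.
\end{proof}

Now \eqref{cs} holds for all $s>0$. From part (b) we get:

\begin{corollary}\label{exact}
In the notation of Theorem \ref{split}, if $t\at k<d^+$ then
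$a\at k=H\at{t\at k}$.
\end{corollary}

\begin{definition}
A pair $(x,y)$ with $0<x\le y\le\infty$ is \emph{wide} if $y\ge x^+$.
\end{definition}

\begin{lemma}\label{wide}
If $(x,y)$ is wide, then so is $(a\at x,a\at y)$, for every $a$.
\end{lemma}

\begin{proof}
We may assume that $z=a\at x$ is finite. Let $b=a*c_x$. Then $v(b)=a\at{x^-}<z$,
and Theorem \ref{split}(a) gives $z^+\le b\at z=a\at{x^+}\le a\at y$.
\end{proof}

The next lemma says that a change of digit inside a block leaves a trace, even
after all digits of that block have been turned into ones.

\begin{lemma}\label{trace}
Assume that the digits of $a$ are not constant on $I_m$. If $a[m]=1$, let $\mu$ be
least with $a[m+\mu]=0$. If $a[m]=0$, let $\mu=\ell(m)-1$. If $a\to_my$ and
$y\at0\ge m$, then $(y\at0,y\at\mu)$ is wide.
\end{lemma}

\begin{proof}
We have $0<\mu<\ell(m)$. Let $T=\fl am$. If $a[m]=1$, then $T\at m=m+\mu$ by Lemma
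\ref{digits}(a), and $T\at{m+\mu}\ge m+2\mu\ge(m+\mu)^+$. If $a[m]=0$, then
$m<v(T)\le m+\mu$, so $T\at m=m$ and $T\at{m+\mu}\ge m^+$. In both cases
$(T\at m,T\at{m+\mu})$ is wide.

Let $Y=\fl ym=e\circ T$. By Lemma \ref{wide}, $(Y\at m,Y\at{m+\mu})$ is wide.
Since $v(y+1)=y\at0\ge m$, we have $y=Y+\sigma_m$. By Theorem \ref{split}(c) and
Corollary \ref{exact}, $y\at i=Y\at{m+i}$ for all $i<\ell(m)$.
\end{proof}

\section{The Twin Hypothesis and its consequences}

We say that $x$ is \emph{full} on an interval if all its digits there are $1$.

\begin{lemma}\label{full}
Let $d>0$, $0\le a<2^d$ and $d\notin R(a)$. For every $c$, if $(a\circ c)[d]=1$
then $a\circ c$ is full on $I_d$.
\end{lemma}

\begin{proof}
We use downward induction on $a$. Let $p=p_d(a)=p_{d+1}(a)$, and let $c$ be the
least natural number with $(a\circ c)[d]=1$. Then $0<c<p$. It is enough to treat
this $c$. Indeed, by \eqref{row} in $A_{d^+}$, the elements $a\circ c'$ with
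$c\le c'<p$ are then full on $I_d$ too. In particular $a\circ(p-1)$ is full on
$[0,d^+)$, so $p_{d^+}(a)=p$, and the lemma follows for $a$.

Let $b=a*c$, $t=b\bmod2^d$ and $H=\fl bd$. As $0<c<p$, we have $t>a$. Hence
$v(b)<d$, and $b[d]=(a\circ(c-1))[d]=0$ by \eqref{nocarry}. So $v(H)>d$. Recall
that $a\circ c=b\circ a$.

First assume that $d\notin R(t)$. Since $b\equiv t\pmod{2^{d+1}}$, we have
$(t\circ a)[d]=1$, and by the induction hypothesis $t\circ a$ is full on $I_d$. By
Lemma \ref{digits}(c), $H\circ t\circ a$ is full on $[d,H\at{d^+})$, which contains
$I_d$. By Theorem \ref{split}(b), $H\circ t\circ a\equiv b\circ a\pmod{2^{d^+}}$,
and we are done.

Now assume that $t\at m=d$ for some $m$. Then $b\at m=d$, and $a[m]=1$ by Lemma
\ref{digits}(b). As $v(b)<d$ and $b$ fixes all numbers below $v(b)$, we have
$v(b)\le m$. Moreover $v(b)=a\at{v(c)}$ belongs to $R(a)$, while $m$ does not. So
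$v(b)<m$.

Let $m'>m$ be least with $a[m']=0$. We claim that $(d,b\at{m'})$ is wide. If
$m'\ge m^+$, this follows from Lemma \ref{wide}. If $m'<m^+$, let
$y=b\circ\sigma_m$. Then $a\to_mb\to_my$ by Lemma \ref{trunc}, and
$y\at i=b\at{m+i}$ for $i\le\ell(m)$ by Theorem \ref{split}(c). So the claim
follows from Lemma \ref{trace}, with $\mu=m'-m$.

Finally, $a$ is full on $[m,m')$. By Lemma \ref{digits}(c), $b\circ a$ is full on
$[d,b\at{m'})$, and by the claim this interval contains $I_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twin}]
We have $[d,d+L)\subseteq I_d$. Suppose that $d\notin R(a)$ and that
$a\at k=z\in I_d$. Let $y=a\circ\sigma_k$. Then $y\at0=z>d$, so $y[d]=1$ and
$y[z]=0$. This contradicts Lemma \ref{full}.
\end{proof}

\begin{corollary}\label{first}
If $p_{n+1}(1)\ne p_n(1)$, then $n$ is a power of $2$.
\end{corollary}

\begin{proof}
By Theorem \ref{split}(c), $1\at0=1$ and $1\at1=2$. For $k\ge1$ the element
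$1*\sigma_k$ sends the wide pair $(1,2)$ to $(1\at k,1\at{k+1})$, which is
therefore wide. Assume that $1\at k$ is a power of $2$ and that $n=1\at{k+1}$ is
finite. Let $d$ be the largest power of $2$ with $d\le n$. Then $d>1\at k$ by
wideness, and $d\in R(1)$ by Theorem \ref{twin}. Hence $n=d$.
\end{proof}

In terms of embeddings: for each $i\ge1$, the number of critical points below
$j^i(\gamma_0)$ is a power of $2$.

\section{Generators for composition}

\begin{lemma}\label{growth}
Let $L$ be a power of $2$, and assume that $(y\at0,y\at L)$ is wide. Then
$y\at{qL}\ge2^q$ for all $q\ge0$.
\end{lemma}

\begin{proof}
Let $z_i=y\at{iL}$ and $z=z_0$. We may assume that $z_q$ is finite. For $i<q$ let
$f=y*\sigma_{iL}$. Then $v(f)\ge z$, so $f$ fixes $z^-$. By Theorem
\ref{split}(c), $f\at z=z_i$ and $f\at{z_1}=z_{i+1}$. Let $g=f*c_z$. By
\eqref{cs},
\[
g\at{z^-}=z_i,\qquad g\at{z_i}=f\at{z^+}\le z_{i+1}.
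\]
Since $g\at{z_i}\ge g\at{z^-}+(z_i-z^-)$, we get $z_{i+1}-z^-\ge2(z_i-z^-)$. Hence
$z_q\ge2^q$.
\end{proof}

For the rest of this section and in the next one, we fix $N=2^r$ with $r\ge1$.

\begin{definition}\label{plaindef}
Let $0<d<N$. Let $W$ be the least power of $2$ such that all the ones of $a$ in
$I_d$ lie in $[d^+-W,d^+)$. We say that $a$ is \emph{plain} on $I_d$ if its digits
are constant on every block $I_m\subseteq I_d$ with $\ell(m)<W/(2r)$.
\end{definition}

This property depends only on the digits of $a$ in $I_d$, and it holds if they are
all zero.

\begin{lemma}\label{fast}
If $a$ is not plain on $I_d$, then $\fl ad\at{d^+-1}\ge N$.
\end{lemma}

\begin{proof}
Let $H=\fl ad$, and let $I_m\subseteq I_d$ be a block of length $L<W/(2r)$ on
which $H$ is not constant. Let $K=W/2$ and $k=d^+-K$. Then $rL<K$, $\ell(k)=K$ and
$k^+=d^+$. By the choice of $W$ we have $v(H)<k$, so $H\at k\ge d^+$ by Theorem
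\ref{split}(a).

Let $y=H\circ\sigma_k$. Then $y\at i=H\at{k+i}$ for $i\le K$. In particular
$y\at0>m$, and $H\to_my$ by Lemma \ref{trunc}. By Lemma \ref{trace},
$(y\at0,y\at L)$ is wide. By Lemma \ref{growth},
\[
H\at{d^+-1}=y\at{K-1}\ge y\at{rL}\ge2^r. \qedhere
\]
\end{proof}

\begin{definition}
For $0<a<2^N$, let $\delta(a)$ be the largest $d$ with $0<d<N$ such that $a$ is not
plain on $I_d$, and let $\delta(a)=0$ if there is none. The \emph{head} of $a$ is
$h(a)=\fl a{\delta(a)}$. We call $a$ \emph{basic} if $h(a)=a$, that is, if
$\delta(a)\le v(a)$. Let $B$ be the set of basic elements.
\end{definition}

The head of $a$ is nonzero and basic, and it has the same leading digit as $a$.
Every power of $2$ below $2^N$ is basic. Both $\delta(a)$ and $h(a)$ can be read
off the digits of $a$ in time $N^{O(1)}$.

\begin{theorem}\label{gen}
For $0<a<2^N$,
\begin{equation}\label{factor}
a\equiv h(a)\circ(a\bmod2^{\delta(a)})\pmod{2^N}.
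\end{equation}
Hence every element of $A_N$ is a composition of at most $N$ basic elements. The
set $B$ has $2^{O(r^3)}$ elements and can be listed in time $2^{O(r^3)}$.
\end{theorem}

\begin{proof}
If $\delta(a)=0$ then \eqref{factor} is trivial. Otherwise it follows from Lemma
\ref{fast} and Theorem \ref{split}(b).

We count the plain patterns on a block $I_d$. There are at most $r$ values of $W$.
Given $W$, let $C\ge1$ be the least power of $2$ with $C\ge W/(2r)$. Cut
$[d^+-W,d^+)$ into $W/C\le2r$ intervals $[u,u+C)$. Each of them is the union of
$\{u\}$ and the blocks $I_{u+2^i}$ with $2^i<C$. These are at most $r$ pieces, and
a plain pattern is constant on each. So there are at most $r2^{2r^2}$ plain
patterns.

Now let $a$ be basic. The interval $[v(a)+1,N)$ is the union of the blocks
$I_{d_1},I_{d_2},\dots$, where $d_1=v(a)+1$ and $d_{i+1}=d_i^+$. Their lengths
increase strictly, so there are at most $r$ of them, and $a$ is plain on each.
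Hence
\[
|B|\le N\,(r2^{2r^2})^r=2^{O(r^3)} .
\]
The argument gives an explicit list of this length that contains $B$, and we can
test each of its members.
\end{proof}

\section{The algorithm}

To prove Theorem \ref{main} we may replace $n$ by the next power $N=2^r$ of $2$.

Let $i<N$ and $0<x<2^i$. Then $p_{i+1}(x)\le2^i$, so the digit $(x\circ y)[i]$
depends only on $x$ and $y\bmod2^i$. By \eqref{row}, there is a number $\tau$ such
that
\[
(x\circ y)[i]=1\quad\text{if and only if}\quad y\bmod p_{i+1}(x)\ge\tau .
\]
(The threshold of $x$ in $A_{i+1}$ is $\tau+1$.) We call the pair
$(p_{i+1}(x),\tau)$ the \emph{record} of $x$ at level $i$. The table of Theorem
\ref{main} consists of the records of the basic elements $b<2^i$, at all levels
$i<N$. By \eqref{factor},
\begin{equation}\label{eval}
(x\circ y)[i]=\bigl(h(x)\circ(t\circ y)\bigr)[i],\qquad t=x\bmod2^{\delta(x)} .
\end{equation}
So this digit is determined by the record of $h(x)$ at level $i$ and the value of
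$t\circ y$ in $A_i$.

\begin{lemma}\label{query}
Let $i\le N$. Given the records of the basic elements at all levels below $i$, one
can compute $x\circ y$ and $x*y$ in $A_i$ in $N^{O(1)}$ steps and lookups.
\end{lemma}

\begin{proof}
Let $X=\{x\bmod2^d:0\le d\le i\}$. We compute $u\circ y$ for all $u\in X$
simultaneously, one digit at a time. Suppose that the digits below $k$ are known,
and let $u'=u\bmod2^{k+1}$. If $u'=0$, then $(u\circ y)[k]=y[k]$. If $u'\ge2^k$,
this digit is $1$. Otherwise we apply \eqref{eval} to $u'$ at level $k$. The
number $t$ that occurs there belongs to $X$, so $t\circ y$ is known in $A_k$.
Finally, $x*y=x\circ(y-1)+1$.
\end{proof}

\begin{lemma}\label{record}
Let $i<N$ and let $b<2^i$ be basic. Suppose that we know the records of the basic
elements at all levels below $i$, and the records at level $i$ of the basic
elements $b'$ with $b<b'<2^i$. Then the record of $b$ at level $i$ can be computed
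in $|B|N^{O(1)}$ steps and lookups.
\end{lemma}

\begin{proof}
We compute in $A_{i+1}$. By Lemma \ref{query}, all products are available modulo
$2^i$. Let $d=\delta(b)$, and let $p=p_{i+1}(b)$, which is not yet known. Since
$2^d$ divides $b$, we have $b+2^d\le2^i$. Moreover
\begin{equation}\label{start}
b*c=b+c\qquad(1\le c\le2^d).
\end{equation}
This is trivial if $d=0$, and follows from Lemma \ref{fast} and Theorem
\ref{split}(b) if $d>0$. In particular $p>2^d$, and $b*c\ge b+2^d$ for
$2^d\le c<p$.

We claim that if $b+2^d\le x<2^{i+1}$, then we can compute $x\circ y$ from $x$ and
$y\bmod2^i$. Only the top digit is in question. It is $1$ if $x\ge2^i$. If
$x<2^i$, then by \eqref{eval} it is enough to check that $h(x)>b$. Let
$d'=\delta(x)$, and suppose that $\fl x{d'}\le b$. Since $b<x$, we get $d'>0$ and
$\fl b{d'}=\fl x{d'}$. So $b$ is not plain on $I_{d'}$, and $d'\le d$. But then
$x<\fl x{d'}+2^{d'}\le b+2^d$, a contradiction. This proves the claim.

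Now let $2^d<c\le p$, and suppose that $b*c'$ is stored for all basic $c'$ with
$2^d\le c'<c$. If $c$ is not basic, let $t=c\bmod2^{\delta(c)}$. By \eqref{factor}
and \eqref{laws},
\begin{equation}\label{nonbasic}
b*c=(b*h(c))\circ(b*t).
\end{equation}
Here $2^d\le h(c)<c$, so the first factor is stored and the claim applies to it.
The second factor is needed only modulo $2^i$. If $c$ is basic, we use
\begin{equation}\label{basic}
b*c=(b*(c-1))*(b+1)=\bigl((b*(c-1))\circ b\bigr)+1 .
\end{equation}
Here $b*(c-1)$ is either stored or given by \eqref{nonbasic}, and the claim applies
to it.

So we start from \eqref{start} with $c=2^d$, and store $b*c$ for the basic numbers
$c$ in increasing order until we meet the value $0$. This happens exactly at $c=p$,
because $p\le 2^i$ is a power of $2$ and hence basic. After that,
\eqref{start} and \eqref{nonbasic} give the remaining values $b*c$ with $c\le p$
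on demand, and we find $\tau$ by binary search.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
List $B$. For $i=1,\dots,N-1$ in turn, apply Lemma \ref{record} to the basic
elements $b<2^i$ in decreasing order. (There are no records at level $0$.) This
takes $|B|^2N^{O(1)}=2^{O(r^3)}$ steps. Products are then given by Lemma
\ref{query}. The period of $a$ is the least $2^k$ with $a*2^k=0$, and its
threshold is found by binary search.
\end{proof}

We have not tried to make the constants small, and we do not know whether
multiplication in $A_n$ can be done in polynomial time.

\section{Embeddings with $\gamma_n$ in the range}

We now combine the factorization \eqref{factor} with Theorem \ref{twin}.

\begin{proof}[Proof of Theorem \ref{count}]
We begin with the upper bound. Let $N=2^r$ be the least power of $2$ above $n$. Let
$a\in D_n$ be nonzero, and let $a\at k=n$. Put $t_0=a$ and $d_0=n$. As long as
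$t_{i-1}$ is not basic, let
\[
d_i=\delta(t_{i-1}),\qquad H_i=h(t_{i-1}),\qquad t_i=t_{i-1}\bmod2^{d_i}.
\]
Then $d_0>d_1>\cdots$, the process ends with a basic $t_s$, and
$a=H_1+\dots+H_s+t_s$. By \eqref{factor}, $t_{i-1}\equiv H_i\circ t_i\pmod{2^N}$.

Let $n_i=t_i\at k$, so that $n_0=d_0<N$. We show by induction that
$n_i\in I_{d_i}$ for $1\le i\le s$. Since $n_{i-1}<N$, we have
$H_i\at{n_i}=n_{i-1}$. If $n_i<d_i$, this gives $n_{i-1}=n_i<d_{i-1}$, which is
false. Also $n_i<d_i^+$, because $H_i\at{d_i^+-1}\ge N$ by Lemma \ref{fast}.

By Theorem \ref{twin}, there is $k_i\le k$ with $t_i\at{k_i}=d_i$. The pair
$(d_i,n_i)$ is not wide. By Lemma \ref{wide}, either $k_i=0$ or $k<k_i^+$. In both
cases $k_i=\fl ku$ for some $u\le r$, so the numbers $k_i$ take at most $r+1$
values.

Let $2\le i\le s$. Since $H_i<2^{d_{i-1}}$, Lemma \ref{digits}(a) gives
\[
t_{i-1}\at{k_i}=H_i\at{d_i}\le d_{i-1}=t_{i-1}\at{k_{i-1}} .
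\]
Hence $k_i\le k_{i-1}$, and if $k_i=k_{i-1}$ then $H_i=2^{d_{i-1}}-2^{d_i}$. This
last equality therefore holds for all but at most $r$ of the indices
$2\le i\le s$. Adding up consecutive terms of this form, we see that $a$ is a sum
of at most $r+2$ basic elements and at most $r+1$ numbers $2^x-2^y$ with
$y\le x<N$. So
\[
|D_n|\le(|B|+1)^{r+2}N^{2(r+1)}=2^{O(r^4)} .
\]

For the lower bound, call $(t,z,L)$ \emph{good} if $L$ is a power of $2$, $z$ is a
positive multiple of $L$, $0\le t<2^z$, and $[z,z+L)\subseteq R(t)$. Suppose that
this holds. Let $z'\ge z$ be a multiple of $L$, and let $H=2^{z'}-2^z$. Corollary
\ref{exact}, applied to $\sigma_{z'}=H+\sigma_z$, shows that $H\at{z+i}=z'+i$ for
$i<L$. Applied to $H+t$, it then shows that $(H+t,z',L)$ is good. If $L>1$, then
$(H+t,z'+L/2,L/2)$ is good as well.

Let $q$ be largest with $4^{q+1}\le n$. Start from the good triple $(0,2^q,2^q)$.
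Carry out this step for $L=2^q,2^{q-1},\dots,2$, choosing $(z'-z)/L$ freely in
$\{1,\dots,2^q\}$ each time. We reach a good triple $(t,z,1)$ with
$z\le2^{q+1}+2^{2q+1}\le n$. A last step with $z'=n$ gives an element of $D_n$.
Its runs of ones determine the choices, and so $|D_n|\ge2^{q^2}$.
\end{proof}

We end with an application to the frequencies of periods, which were studied by
Biane \cite{B}. It shows that no mass escapes to infinity.

\begin{corollary}
For almost every $a\in\Z$, the periods $p_n(a)$ are bounded. Consequently, the
proportion of rows of $A_n$ that have period $2^k$ tends to a limit $\omega_k$ as
$n\to\infty$, and $\sum_k\omega_k=1$.
\end{corollary}

\begin{proof}
The set $\{a:n\in R(a)\}$ has Haar measure $|D_n|/2^{n+1}$, and by Theorem
\ref{count} these numbers have a finite sum. By the Borel--Cantelli lemma, $R(a)$
is almost always finite, and then $p_n(a)=2^{|R(a)|}$ for all large $n$. So
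$\omega_k$ is the measure of $\{a:|R(a)|=k\}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B} P. Biane, \emph{Laver tables and combinatorics}, S\'em. Lothar.
Combin. \textbf{80} (2019), Article B80c.

\bibitem{D1} R. Dougherty, \emph{Critical points in an algebra of elementary
embeddings}, Ann. Pure Appl. Logic \textbf{65} (1993), 211--241.

\bibitem{D2} R. Dougherty, \emph{Critical points in an algebra of elementary
embeddings, II}, in: Logic: From Foundations to Applications, Oxford University
Press, 1996, 103--136.

\bibitem{DJ} R. Dougherty and T. Jech, \emph{Finite left-distributive algebras and
embedding algebras}, Adv. Math. \textbf{130} (1997), 201--241.

\bibitem{Dr} A. Dr\'apal, \emph{Homomorphisms of primitive left distributive
groupoids}, Comm. Algebra \textbf{22} (1994), 2579--2592.

\bibitem{J} T. Jech, \emph{Large ordinals}, Adv. Math. \textbf{125} (1997),
155--170. Numbering as in arXiv:math/9411207.

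\bibitem{L} R. Laver, \emph{On the algebra of elementary embeddings of a rank into
itself}, Adv. Math. \textbf{110} (1995), 334--346.

\bibitem{Q} R. Qi, \emph{Notes on Laver tables}, arXiv:2501.06733.

\bibitem{V} J. Van Name, \emph{Generalizations of Laver tables},
arXiv:1812.02761.

\end{thebibliography}

\end{document}
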